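\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Deleting singletons and rank gaps in differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bound $\Delta p_n \geq 2r$ of Gaetz and Venkataramana on the rank gaps of an $r$-differential poset. A single sum of squares shows that the up operator stays injective when $2r$ suitable elements are deleted from its target rank. As a supplement, we show that $\Delta p_n \geq 2r^2$ for $n \geq 5$.
\end{abstract}

\maketitle

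\section{Introduction} \label{sec:intro}

Stanley \cite{Stanley1988} introduced differential posets in order to derive the enumerative theory of Young's lattice from one commutation relation. Let $P$ be a graded poset with least element $\hat{0}$ and finite ranks $P_0,P_1,\ldots$, and write $x \lessdot y$ when $y$ covers $x$. On the vector space $\Q P=\bigoplus_n \Q P_n$ with basis $P$, the \textit{up and down operators} are the linear maps given by
\[
Ux=\sum_{y \gtrdot x} y, \qquad Dx=\sum_{z \lessdot x} z.
\]
Given a positive integer $r$, one calls $P$ an \textit{$r$-differential poset} if
\begin{equation} \label{eq:DU-UD}
DU-UD=rI.
\end{equation}
We write $p_n=|P_n|$ for the rank sizes and $\Delta p_n=p_n-p_{n-1}$ for the \textit{rank gaps}.

\begin{ex} \label{ex:Y}
The $r$-th power of Young's lattice $Y$ is $r$-differential. The rank sizes begin $1,1,2,3,5$ for $Y$ and $1,2,5,10,20$ for $Y^2$.
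\end{ex}

The numbers $p_n$ have been bounded from both sides. Byrnes \cite{Byrnes2012} proved that they are largest for the Fibonacci poset $Z(r)$, and Stanley and Zanello \cite{StanleyZanello2012} proved that $p_n \gg n^a e^{2\sqrt{rn}}$ for a constant $a$. Dai, Deng, Shi, Wu and Yang \cite{Dai2026} recently showed that $Y^r$ does not minimize $p_4$ when $r \geq 3$.

Less is known about the gaps. Stanley \cite{Stanley1988} proved that they are nonnegative, and his question of whether they are positive stayed open for more than twenty years. It was answered using Smith normal forms.

\begin{theorem}[Miller \cite{Miller2013}]
In an $r$-differential poset, $p_1<p_2<p_3<\cdots$.
\end{theorem}

Our purpose is to give a simple proof of the following strengthening.

\begin{theorem}[Gaetz and Venkataramana {\cite[Theorem 1.4]{GV2020}}] \label{thm:main}
An $r$-differential poset satisfies $\Delta p_n \geq 2r$ in each of the following cases: $r=1$ and $n \geq 4$; $r=2$ and $n \geq 3$; $r \geq 3$ and $n \geq 2$.
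\end{theorem}

None of these ranges can start earlier, by Example \ref{ex:Y} and the equality $\Delta p_1=r-1$.

The proof in \cite{GV2020}, the only earlier one we know of, chooses $2r$ elements of $P_n$ lying on \textit{threads} and shows that their span meets $\im(U)$ trivially. To do so it expands $(DU)^{-1}$ in a series, writes the entries of the projection onto $\im(U)$ as alternating sums of path counts, estimates these sums, and applies Gershgorin's theorem. We use the same $2r$ elements, but replace all four of these steps by one sum of squares, equation (\ref{eq:squares}) below. No result about differential posets is assumed beyond the definition.

Along the way, Theorem \ref{thm:threads} extends the range of the bound in \cite{GV2020} for posets with many threads. Proposition \ref{prop:quadratic}, which is not needed for Theorem \ref{thm:main}, raises $2r$ to $2r^2$ for $n \geq 5$.

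\section{Sums of squares and deleting singletons} \label{sec:deleting}

Give $\Q P$ the inner product for which $P$ is an orthonormal basis. Then $D$ is the transpose of $U$, so (\ref{eq:DU-UD}) gives
\begin{equation} \label{eq:norm}
\|Uw\|^2=\|Dw\|^2+r\|w\|^2 \qquad \text{for all } w \in \Q P.
\end{equation}
Let $d(x)$ be the number of elements covered by $x \in P$. Taking $w=x$ in (\ref{eq:norm}) shows that $x$ has $d(x)+r$ upper covers. We call $x$ a \textit{singleton} if $d(x) \leq 1$.

By (\ref{eq:norm}), $U$ is injective. The idea is that the term $r\|w\|^2$ is large enough to keep it injective after some singletons are deleted from its target.

\begin{lemma} \label{lem:delete}
Let $n \geq 1$ and let $S \subseteq P_n$ be a set of singletons. For $x \in P_{n-1}$, let $c(x)$ be the number of elements of $S$ covering $x$. Suppose that $c(x) \leq r$ for all $x$, and that the vectors $Dx$, indexed by those $x$ with $c(x)=r$ (if any), are linearly independent. Then $\Delta p_n \geq |S|$.
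\end{lemma}

\begin{proof}
Suppose that $w=\sum_x w_x x \in \Q P_{n-1}$ and that $Uw$ is supported on $S$. If $y \in S$ covers $x$, then $y$ covers nothing else, so its coefficient in $Uw$ is $w_x$. Hence $\|Uw\|^2=\sum_x c(x)w_x^2$, and (\ref{eq:norm}) becomes
\begin{equation} \label{eq:squares}
\|Dw\|^2+\sum_{x \in P_{n-1}} \bigl(r-c(x)\bigr)w_x^2=0.
\end{equation}
Every term is nonnegative, so $Dw=0$, and $w_x=0$ unless $c(x)=r$. The independence hypothesis now gives $w=0$. Thus applying $U$ and then deleting the coordinates in $S$ is an injective linear map $\Q P_{n-1} \to \Q(P_n \setminus S)$, and so $p_{n-1} \leq p_n-|S|$.
\end{proof}

\begin{remark}
The case $S=\emptyset$ is Stanley's result \cite{Stanley1988} that the rank sizes weakly increase. Comparing the two sides of an incidence structure through a nonsingular Gram matrix is a classical device, familiar from Bose's proof of Fisher's inequality \cite{Bose1949}.
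\end{remark}

\section{Threads and rank gaps} \label{sec:threads}

It remains to find singletons to delete. Following \cite{GV2020}, we call a singleton which covers a singleton a \textit{thread element}, and write $\tau_n$ for the number of thread elements of rank $n$. A \textit{thread} is an infinite saturated chain of them. Part (a) below is due to Miller and Reiner \cite{MillerReiner2009} and part (b) is \cite[Proposition 3.4]{GV2020}. One count proves both.

\begin{prop} \label{prop:extend}
In an $r$-differential poset:
\begin{itemize}
\item[(a)] every thread element is covered by a thread element;
\item[(b)] each of the $r$ elements of $P_1$ is covered by at least two thread elements.
\end{itemize}
\end{prop}

\begin{proof}
Let $x$ be a singleton covering $z$. By (\ref{eq:DU-UD}) we have $DUx=Uz+rx$, and adding up the coefficients on each side gives
\[
\sum_{y \gtrdot x} d(y)=d(z)+2r.
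\]
The sum has $r+1$ positive terms. If $k$ of them equal $1$, then it is at least $2(r+1)-k$, so $k \geq 2-d(z)$. Thus at least $2-d(z)$ thread elements cover $x$. In (a) we have $d(z) \leq 1$, and in (b) we have $d(z)=0$.
\end{proof}

The next bound was obtained for $N \geq 4n$ in \cite[Theorem 3.3]{GV2020}.

\begin{theorem} \label{thm:threads}
In an $r$-differential poset, $\Delta p_N \geq \tau_n$ holds for $N \geq n+1$ if $r \geq 2$, and for $N \geq n+2$ if $r=1$.
\end{theorem}

\begin{proof}
Let $T_n$ be the set of thread elements of rank $n$. For $k \geq n$, use Proposition \ref{prop:extend}(a) to form $T_{k+1}$ by choosing one thread element covering each member of $T_k$. Each chosen element covers nothing else, so $D$ restricts to a bijection $T_{k+1} \to T_k$. In particular $|T_N|=\tau_n$.

We apply Lemma \ref{lem:delete} to $S=T_N$, for which $c$ is $1$ on $T_{N-1}$ and $0$ elsewhere. If $r \geq 2$, then $c(x)<r$ for all $x$. If $r=1$ and $N \geq n+2$, then the vectors $Dx$ for $x \in T_{N-1}$ are distinct elements of $T_{N-2}$, and so are linearly independent.
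\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:extend}(b) there is a set $S \subseteq P_2$ of $2r$ thread elements, two covering each element of $P_1$. Thus $\tau_2 \geq 2r$, and Theorem \ref{thm:threads} gives $\Delta p_n \geq 2r$ for $n \geq 3$ if $r \geq 2$, and for $n \geq 4$ if $r=1$. In the remaining case, $n=2$ and $r \geq 3$, Lemma \ref{lem:delete} applies to $S$ itself, since $c(x)=2<r$ for all $x \in P_1$.
\end{proof}

We close with a supplement. It is suggested in \cite[Remark 2]{GV2020} that elements near a thread can give larger gaps. Comparing norms on the upper covers of a thread element gains a factor of $r$.

\begin{prop} \label{prop:quadratic}
In an $r$-differential poset, $\Delta p_N \geq r\tau_n$ for $N \geq n+3$. In particular, $\Delta p_N \geq 2r^2$ for $N \geq 5$.
\end{prop}

\begin{proof}
Take the sets $T_k$ from the proof of Theorem \ref{thm:threads}. Let $x \in T_{N-1}$ and $z=Dx \in T_{N-2}$. The vectors $v=\sum_{y \gtrdot x} v_y y$ with $\sum_y v_y=0$ form a space $V_x$ of dimension $r$, and for such $v$ the coefficient of $x$ in $Dv$ is zero. Since $DUx=Uz+rx$, the sets $\{u : u \lessdot y,\ u \neq x\}$ for $y \gtrdot x$ are disjoint, and their union consists of the $r$ upper covers of $z$ other than $x$. So $Dv$ is supported on these $r$ elements, and its coefficient at each of them is one of the $v_y$. If $v \neq 0$, then at least two of the $v_y$ are nonzero, and therefore
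\[
\|Dv\|^2 \leq r \max_y v_y^2 < r\|v\|^2.
\]

For $k \geq n+1$, distinct $t,t' \in T_k$ have no common upper cover, because $\langle Ut,Ut' \rangle=\langle Dt,Dt' \rangle=0$ by (\ref{eq:DU-UD}). Taking $k=N-1$ shows that the spaces $V_x$ are mutually orthogonal, and taking $k=N-2$ shows the same for the spaces $DV_x$. Hence $\|Dv\|^2<r\|v\|^2$ for every nonzero $v$ in $V=\bigoplus_x V_x$, a space of dimension $r\tau_n$.

On the other hand, if $v=Uw$, then (\ref{eq:DU-UD}) gives
\[
\|Dv\|^2-r\|v\|^2=\langle DUw,UDw \rangle=\|UDw\|^2+r\|Dw\|^2 \geq 0.
\]
Thus $V \cap \im(U)=0$. As $U$ is injective, $p_N \geq p_{N-1}+r\tau_n$. The last claim follows from $\tau_2 \geq 2r$.
\end{proof}

\begin{remark}
These bounds do not settle the conjecture in \cite{GV2020} that $\Delta p_n \to \infty$ in every differential poset, since $\tau_n$ can be bounded, as it is for $Y^r$.
\end{remark}

\begin{thebibliography}{9}

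\bibitem{Bose1949}
R.~C. Bose, \emph{A note on Fisher's inequality for balanced incomplete block designs}, Ann. Math. Statist. \textbf{20} (1949), 619--620.

\bibitem{Byrnes2012}
P.~Byrnes, \emph{Structural aspects of differential posets}, Ph.D. thesis, University of Minnesota, 2012.

\bibitem{Dai2026}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu, and Y.~Yang, \emph{An explicit counterexample to Stanley's rankwise lower-bound conjecture for differential posets}, arXiv:2607.22988 (2026).

\bibitem{GV2020}
C.~Gaetz and P.~Venkataramana, \emph{Path counting and rank gaps in differential posets}, Order \textbf{37} (2020), 279--286. Numbering as in arXiv:1806.03509.

\bibitem{Miller2013}
A.~R. Miller, \emph{Differential posets have strict rank growth: a conjecture of Stanley}, Order \textbf{30} (2013), 657--662.

\bibitem{MillerReiner2009}
A.~Miller and V.~Reiner, \emph{Differential posets and Smith normal forms}, Order \textbf{26} (2009), 197--228.

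\bibitem{Stanley1988}
R.~P. Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1} (1988), 919--961.

\bibitem{StanleyZanello2012}
R.~P. Stanley and F.~Zanello, \emph{On the rank function of a differential poset}, Electron. J. Combin. \textbf{19} (2012), no.~2, Paper 13.

\end{thebibliography}

\end{document}
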